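\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[On powers of Hamilton cycles in random graphs]
{On powers of Hamilton cycles in random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn and Osthus showed that for fixed $k\ge 2$ and $\eps>0$, the random graph
$G_{n,p}$ with $p\ge n^{-1/k+\eps}$ asymptotically almost surely contains the
$k$th power of a Hamilton cycle. We give a short proof from first principles,
in which the rotational symmetry of the cycle takes the place of both absorbers
and the spread lemma. One further counting argument recovers the known
threshold $n^{-1/k}$.
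\end{abstract}

\maketitle

\section{Introduction}

Joining every two vertices at distance at most $k$ in a graph produces its
\emph{$k$th power}. P\'osa (for $k=2$) and Seymour (in general) conjectured that
minimum degree $kn/(k+1)$ forces the $k$th power of a Hamilton cycle in an
$n$-vertex graph. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} confirmed
this for large~$n$.

In the binomial random graph $G_{n,p}$, the corresponding question is how large
$p$ must be for this subgraph to appear a.a.s., that is, with probability tending
to $1$ as $n\to\infty$. If $p\le n^{-1/k}$, then the expected number of copies is
at most $n!p^{kn}\le n!/n^n=o(1)$. K\"uhn and Osthus~\cite{KO} proved that the
exponent suggested by this calculation is the right one.

\begin{theorem}\label{thm:KO}
Fix $k\ge 2$ and $\eps>0$. If $p\ge n^{-1/k+\eps}$, then a.a.s.~the $k$th power
of a Hamilton cycle is a subgraph of $G_{n,p}$.
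\end{theorem}

The purpose of this note is to give a simple proof of Theorem~\ref{thm:KO}.
We obtain it in the following stronger form. The case $k=1$ is P\'osa's
theorem~\cite{Posa} on Hamilton cycles in random graphs.

\begin{theorem}\label{thm:main}
Fix $k\ge 1$ and let $n$ be sufficiently large. If $p\ge 243k^4n^{-1/k}\log n$,
then with probability at least $1-k/n$ the $k$th power of a Hamilton cycle is a
subgraph of $G_{n,p}$.
\end{theorem}

Let us recall the earlier work. The proof in~\cite{KO} combines absorbers and a
linking lemma with the theorem of Johansson, Kahn and Vu~\cite{JKV} on factors.
Nenadov and \v{S}kori\'c~\cite{NS}, and for squares Fischer, \v{S}kori\'c, Steger
and Truji\'c~\cite{FSST}, used absorbers to reduce $n^\eps$ to a power of
$\log n$. In fact a constant factor is enough. For $k\ge 3$ the threshold
$n^{-1/k}$ follows from a second moment argument of Riordan~\cite{Riordan}, and
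for $k=2$ it was established by Kahn, Narayanan and Park~\cite{KNP}.
(See~\cite{MPPS,Zhu} for work on the value of the constant.) With a second
counting lemma, our method gives this result too.

\begin{theorem}\label{thm:threshold}
For every $k\ge 2$ there is a constant $C$ such that if $p\ge Cn^{-1/k}$, then
a.a.s.~the $k$th power of a Hamilton cycle is a subgraph of $G_{n,p}$.
\end{theorem}

The shortest previous route to Theorem~\ref{thm:KO} that we know of, pointed out
in~\cite{KNP}, also loses a factor $\log n$. It uses the spread lemma of
Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which builds on work of Alweiss,
Lovett, Wu and Zhang~\cite{ALWZ}. One first bounds the proportion of copies which
contain an arbitrary given set of edges. The proofs of the lemma (see
also~\cite{MNSZ,PP,Rao}) then expose the random graph in rounds and replace the
copies by families of ever smaller fragments. So one has to analyse a round for
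general set systems, and to control both the sizes and the distribution of the
fragments from each round to the next.

Our proof needs neither spreadness nor fragments. It keeps a single complete
copy, and in each round exchanges it for a random copy in its union with a fresh
random graph. This exchange is the posterior sampling used by Mossel, Niles-Weed,
Sun and Zadik~\cite{MNSZ} to prove the spread lemma. Their paper, which draws on
the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, is the closest to
ours, and the idea of making constant-factor progress in each of $O(\log n)$
rounds goes back to~\cite{ALWZ,FKNP}. What appears to be new is the use of
symmetry. It turns a bound on the expected number of edges surviving an exchange
into a bound for \emph{each} edge. All rounds are then identical, and a union
bound finishes the proof. In addition, a pointwise bound on the law of the new
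copy replaces the truncated second moment calculation of~\cite{MNSZ}.
None of the cited results is used below.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:exchange}
introduces exchanges. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}
from two lemmas, which are proved in Sections~\ref{sec:law} and~\ref{sec:count}.
Section~\ref{sec:threshold} contains the extra count for
Theorem~\ref{thm:threshold} and is not needed for Theorems~\ref{thm:KO}
and~\ref{thm:main}.

\section{Notation}\label{sec:notation}

Throughout, $k$ is fixed, $n$ is large in terms of $k$, and $\log$ is the natural
logarithm. All graphs have vertex set $[n]=\{1,\dots,n\}$ and are identified with
their edge sets. For an ordering $\sigma=(v_1,\dots,v_n)$ of $[n]$, let
\[
H_\sigma:=\{v_iv_{i+d}: i\in[n],\ d\in[k]\},
\]
with indices modulo $n$. We call these graphs \emph{copies} and write $\cH$ for
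the set of all copies. Since $n>2k$, every copy is $2k$-regular and has $kn$
edges. Any copy can be mapped to any other by a permutation of $[n]$, so all
copies arise from the same number of orderings. Thus an average over $H\in\cH$ is
the same as an average over the $n!$ orderings. We will use the bound
$n!\ge (n/e)^n$.

\section{Exchanges}\label{sec:exchange}

Let $A\in\cH$ and $0<q<1$. Take a random graph $W$ distributed as $G_{n,q}$, and
then choose $B$ uniformly among the copies contained in $A\cup W$. (There is at
least one, namely $A$.) We call $B$ a \emph{$q$-exchange} of $A$. It has the
following two properties.
\begin{itemize}
\item[(E1)] Every edge of $B$ which is not in $W$ lies in $A$.
\item[(E2)] Every edge $f\in A$ satisfies $\pr(f\in B)\le \ex|A\cap B|/n$.
\end{itemize}
The first is immediate. For the second, write $A=H_{(v_1,\dots,v_n)}$ and
$f=v_jv_{j+d}$ with $d\in[k]$. The rotation $v_i\mapsto v_{i+1}$ preserves $A$,
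the set $\cH$ and the law of $W$, and hence also the law of $B$. So the $n$
distinct edges $v_iv_{i+d}$ of $A$ all lie in $B$ with the same probability,
which gives $n\,\pr(f\in B)\le\ex|A\cap B|$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The strategy is to start with an arbitrary copy, whose edges we regard as
borrowed, and to exchange it repeatedly. By (E1) we never borrow any further
edges. We will show that each exchange returns any given borrowed edge with
probability at least $1/2$. So after $O(\log n)$ exchanges it is likely that the
current copy consists of random edges only.

We need two lemmas. The first bounds the probability that an exchange produces a
prescribed copy.

\begin{lemma}\label{lem:law}
If $B$ is a $q$-exchange of $A\in\cH$, then every $H\in\cH$ satisfies
\[
\pr(B=H)\le \frac{q^{-|A\cap H|}}{|\cH|}.
\]
\end{lemma}

The second says that few copies have many edges in common with $A$.

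\begin{lemma}\label{lem:count}
Let $K:=9k^2$. Every $A\in\cH$ satisfies
\[
\frac{1}{|\cH|}\sum_{H\in\cH} n^{|A\cap H|/k}\le K^n.
\]
\end{lemma}

Set $q:=K^2n^{-1/k}$, and let $B$ be a $q$-exchange of any $A\in\cH$.
Jensen's inequality and the two lemmas give
\begin{equation}\label{eq:jensen}
K^{2\ex|A\cap B|}\le \ex\bigl(K^{2|A\cap B|}\bigr)
\le \frac{1}{|\cH|}\sum_{H\in\cH}\Bigl(\frac{K^2}{q}\Bigr)^{|A\cap H|}\le K^n.
\end{equation}
Thus $\ex|A\cap B|\le n/2$, and (E2) shows that
\begin{equation}\label{eq:half}
\pr(f\in B)\le 1/2\qquad\text{for every }f\in A.
\end{equation}

Now let $r:=\lceil 2\log_2 n\rceil$ and let $W_1,\dots,W_r$ be independent random
graphs, each distributed as $G_{n,q}$. Their union $G$ is a binomial random graph
with edge probability at most $rq\le 243k^4n^{-1/k}\log n\le p$. So it suffices
to find a copy in $G$.

Fix $A_0\in\cH$. For $i=1,\dots,r$ in turn, choose $A_i$ uniformly among the
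copies contained in $A_{i-1}\cup W_i$. Conditional on $A_0,\dots,A_{i-1}$, the
copy $A_i$ is a $q$-exchange of $A_{i-1}$. So by~\eqref{eq:half}, each edge of
$A_0$ lies in all of $A_1,\dots,A_r$ with probability at most $2^{-r}$. On the
other hand, repeated use of (E1) shows that any edge of $A_r\setminus G$ lies in
all of $A_{r-1},\dots,A_0$. Hence
\begin{equation}\label{eq:union}
\pr(A_r\not\subseteq G)\le kn\cdot 2^{-r}\le k/n.
\end{equation}
This proves Theorem~\ref{thm:main}. Since $243k^4\log n\le n^\eps$ for large $n$,
Theorem~\ref{thm:KO} follows.\qed

\section{The law of an exchange: Proof of Lemma~\ref{lem:law}}\label{sec:law}

Write $X(G)$ for the number of copies contained in a graph $G$. By symmetry,
$\alpha:=\ex(1/X(H\cup W))$ is the same for all $H\in\cH$. The graph $H\cup W$ is
independent of $H\cap W$, so for every $F\subseteq H$ we have
\begin{equation}\label{eq:indep}
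\ex\left(\frac{\mathbf{1}_{\{F\subseteq W\}}}{X(H\cup W)}\right)=q^{|F|}\alpha.
\end{equation}
First take $F=H$ and sum over all $H\in\cH$. Since $H\cup W=W$ whenever
$H\subseteq W$, this gives
\[
|\cH|\,q^{kn}\alpha=\pr(X(W)>0)\le 1.
\]
Next take $F=H\setminus A$. We can have $B=H$ only if $F\subseteq W$. For any
such $W$ we have $H\cup W\subseteq A\cup W$, and so $H$ is chosen with
probability $1/X(A\cup W)\le 1/X(H\cup W)$. Thus~\eqref{eq:indep} yields
\[
\pr(B=H)\le q^{kn-|A\cap H|}\alpha\le q^{-|A\cap H|}/|\cH|,
\]
as claimed.\qed

\section{Counting common edges: Proof of Lemma~\ref{lem:count}}\label{sec:count}

Given an ordering $\sigma=(v_1,\dots,v_n)$, call $v_j$ a \emph{predecessor} of
$v_i$ if $\max\{1,i-k\}\le j<i$. Let $b_i$ be the number of predecessors of $v_i$
which are adjacent to $v_i$ in $A$. Every edge of $H_\sigma$ joins either a
vertex to one of its predecessors, or one of the first $k$ vertices to one of the
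last $k$. So
\begin{equation}\label{eq:back}
|A\cap H_\sigma|\le k^2+b_1+\dots+b_n.
\end{equation}
Suppose that $v_1,\dots,v_{i-1}$ are given. Since $A$ is $2k$-regular, at most
$2k^2$ choices of $v_i$ give $b_i>0$, and we always have $b_i\le k$. So the sum of
$n^{b_i/k}$ over all choices of $v_i$ is at most $n+2k^2n\le 3k^2n$. Summing over
$v_n,v_{n-1},\dots,v_1$ in turn, we obtain
\[
\frac{1}{n!}\sum_\sigma n^{|A\cap H_\sigma|/k}
\le \frac{n^k(3k^2n)^n}{n!}\le n^k(3ek^2)^n\le (9k^2)^n,
\]
where the last step holds because $3e<9$ and $n$ is large.\qed

\section{Deriving Theorem~\ref{thm:threshold}}\label{sec:threshold}

For $k\ge 2$, a sharper version of Lemma~\ref{lem:count} lets us finish in $k+1$
rounds. As in~\cite{KNP}, the gain comes from the fact that each separate piece
of $A\cap H$ has fewer edges than the crude count allows.

\begin{lemma}\label{lem:count2}
Let $k\ge 2$ and define $z>0$ by $z^k=n/(8k^2e^{k+1})$. Every $A\in\cH$ satisfies
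\[
\frac{1}{|\cH|}\sum_{H\in\cH} z^{|A\cap H|}\le z^{k^2}e^{n/z}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=(v_1,\dots,v_n)$ be a uniformly random ordering, and define
predecessors and the $b_i$ as in Section~\ref{sec:count}. Let $T_\sigma$ be the
set of indices $i$ such that $v_i$ has distance at most $2$ in $A$ from one of its
predecessors. For $T\subseteq[n]$, let $c(T)$ be the number of \emph{runs} of $T$,
that is, of maximal subsets consisting of consecutive integers.

If $i\notin T_\sigma$, then $b_i=0$. If $b_i=k$, then since $k\ge 2$ the vertex
$v_i$ is a common neighbour of $v_{i-1}$ and $v_{i-2}$ in $A$, and so
$i-1\in T_\sigma$. Hence the first index $i$ of each run of $T_\sigma$ has
$b_i\le k-1$. By~\eqref{eq:back},
\begin{equation}\label{eq:runs}
|A\cap H_\sigma|\le k^2+k|T_\sigma|-c(T_\sigma).
\end{equation}

Fix $T\subseteq[n]$ of size $t$. Let $U$ be the set of all $j\in[n]$ with
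$i-k\le j\le i$ for some $i\in T$, so that $u:=|U|\le (k+1)t$. The sequence
$(v_j)_{j\in U}$ has $n(n-1)\cdots(n-u+1)\ge (n!)^{u/n}\ge (n/e)^u$ equally likely
values. We count those compatible with $T_\sigma=T$ by choosing the terms from left
to right. Each vertex is within distance $2$ of at most $4k$ others in $A$, so
there are at most $4k^2$ choices for $v_j$ if $j\in T$, and at most $n$ otherwise.
Thus
\[
\pr(T_\sigma=T)\le \frac{(4k^2)^tn^{u-t}}{(n/e)^u}
\le\Bigl(\frac{4k^2e^{k+1}}{n}\Bigr)^t=(2z^k)^{-t}.
\]
Since $z\ge 1$ for large $n$, this and~\eqref{eq:runs} give
\[
\ex\bigl(z^{|A\cap H_\sigma|}\bigr)
\le z^{k^2}\sum_{T\subseteq[n]}2^{-|T|}z^{-c(T)}
\le z^{k^2}\Bigl(1+\frac1z\sum_{s\ge 1}2^{-s}\Bigr)^n\le z^{k^2}e^{n/z}.
\]
For the second inequality, note that $T$ is determined by specifying for each
$i\in[n]$ either that no run starts at $i$, or the length $s$ of the run which
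does.
\end{proof}

Now let $q:=e/z$ and let $B$ be a $q$-exchange of any $A\in\cH$. As
in~\eqref{eq:jensen}, Lemmas~\ref{lem:law} and~\ref{lem:count2} give
$e^{\ex|A\cap B|}\le z^{k^2}e^{n/z}$. Since $n/z\ge\sqrt n$, it follows that
\[
\ex|A\cap B|\le n/z+k^2\log z\le 2n/z.
\]
By (E2), we may therefore replace $1/2$ by $2/z$ in~\eqref{eq:half}. Carry out
the exchanges of Section~\ref{sec:main} with this $q$ and with $r:=k+1$. In place
of~\eqref{eq:union} we obtain
\[
\pr(A_r\not\subseteq G)\le kn(2/z)^{k+1}=O(n^{-1/k}).
\]
The edge probability of $G$ is at most $rq=Cn^{-1/k}$, where
$C:=(k+1)e(8k^2e^{k+1})^{1/k}$. This proves Theorem~\ref{thm:threshold}.\qed

\end{document}
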